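# Private Information Retrieval from Coded Storage with Byzantine Servers: The Capacity under Vanishing Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study private information retrieval from an $[n,k]$ Reed–Solomon storage system with $t$ colluding, $b$ byzantine and $r$ unresponsive servers, allowing a vanishing probability of failure. Tajeddine et al. achieved the rate $\frac{n-r-(k+t+2b-1)}{n-r}$ without failure. We determine the asymptotic capacity for all parameters, as a function of the number $e$ of queries seen by the byzantine servers. For $e\le\max\{t,b\}$, the term $2b$ drops to $b$ whenever $n-r\ge k+2b$. For larger $e$, the capacity descends to the earlier rate along an explicit formula. We also give a polynomial-time decoder for small $e$, the exact capacity for every number of files when $k=1$ or $t=1$, and a symmetric variant.

## I. Introduction

In private information retrieval (PIR), introduced by Chor et al. [2], a user downloads one of $M$ files from $n$ servers while hiding which one. We consider files stored with an $[n,k]$ code. Any $t$ servers may collude, $b$ byzantine servers may send wrong responses, and $r$ servers send nothing. The rate is the file size divided by the download, and the capacity is the supremum of achievable rates.

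With honest servers, the capacity is known for replicated storage [3] and for MDS storage without collusion [4]. The star product scheme [5] reaches $1-(k+t-1)/n$ on Reed–Solomon codes. Replicated storage with byzantine servers was settled in [6]. Tajeddine, Gnilke, Karpuk, Freij-Hollanti and Hollanti [1] treated all these features together and achieved
$$R_0=\frac{n-r-(k+t+2b-1)}{n-r}\qquad\text{for } n>k+t+2b+r-1 .$$
They conjectured that $R_0$ is both the capacity as $M\to\infty$ and the capacity of symmetric PIR. Holzbaur et al. [7] confirmed this for restricted classes of linear schemes. Sun and Zhang [8] recently found the finite-$M$ capacity of linear, full support-rank schemes when $n-r-2b\ge kt$. It also tends to $R_0$.

The results on byzantine servers above lose two responses per byzantine server, and they require that the user never fails. For replicated storage, the loss can be reduced in several ways:

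- Devet et al. [9] and Eriguchi et al. [10] allow a small failure probability, but do not determine the capacity.
- Yao et al. [11] use interaction, for $k=t=1$.
- Wang, Sun and Skoglund [12], whose work is closest to ours, obtain the symmetric capacity $1-(t+b)/n$ under vanishing error. Their servers are honest and share randomness hidden from an outside adversary. They ask whether a similar gain exists for ordinary PIR.

*Main Contributions:* We solve the vanishing-error problem for coded storage, without interaction and without any secret among the servers. Suppose that the adversary sees the queries of $e\ge b$ servers, including the byzantine ones. Write $x^+=\max\{x,0\}$ and put
$$N=n-r,\qquad \rho=N-(k+t+b-1),\qquad w=\min\{k,\,(N-b-e)^+\}.$$

**Theorem 1.** *If $N<k+2b$, no positive rate is achievable. If $N\ge k+2b$, the asymptotic capacity of Reed–Solomon storage is*
$$C=\frac1N\min\Big\{\rho^+,\ \frac{k}{k-w}\,(\rho-b)^+\Big\},\tag{1}$$
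*where the second term is omitted if $w=k$. More precisely, the capacity for $M$ files lies between $C$ and $C+\frac{kt}{NM}$. The upper bound holds for nonlinear schemes and every linear MDS storage code.*

The most natural case is $e\le\max\{t,b\}$, where the byzantine servers see their own queries or those of a colluding set. Then (1) becomes
$$C=\frac{n-r-(k+t+b-1)}{n-r}\qquad\text{for } n\ge k+b+r+\max\{t,b\},$$
and the asymptotic capacity is zero for smaller $n$. This improves both the rate and the range of [1].

More generally, if $b\ge1$ and $R_0>0$, then $C>R_0$ exactly when $e<N-b$. At $w=0$ the formula returns $R_0$, so an improvement requires both a small failure probability and some unseen queries. The intermediate regime $0<w<k$ has no counterpart for replicated storage.

## II. System Model

### A. Basic Definitions

Let $\mathbb F$ be a field with $q\ge n$ elements. Entropies are in $q$-ary units. The files $f^1,\dots,f^M\in\mathbb F^{L\times k}$ are independent and uniform, and each is encoded row by row with a linear $[n,k]$ MDS code. Server $j$ stores $y_j=(y_j^1,\dots,y_j^M)$, where $y_j^m\in\mathbb F^L$. A set used as a subscript denotes the corresponding tuple.

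To retrieve $f^i$, the user draws all queries at once from private randomness and sends $Q_j=(Q_j^{(1)},\dots,Q_j^{(S)})$ to server $j$. The correct response in round $s$ is a symbol $A_j^{(s)}\in\mathbb F$. It is an arbitrary function of $Q_j^{(s)}$, $y_j$ and a random variable $Z_j$ held by the server. The $Z_j$ may be correlated, but they are independent of the files and of the user's randomness. We write $\Omega$ for the user's randomness together with all the $Z_j$.

A scheme is *$t$-private* if the distribution of $Q_T$ does not depend on $i$ for any set $T$ of $t$ servers. As in [1], its rate is $Lk/(SN)$.

### B. The Adversary

The adversary knows the scheme, all files and even $i$. It may *observe* server $j$ in round $s$, which reveals $Q_j^{(s)}$ and $Z_j$. Observations are adaptive, with at most $e$ servers observed per round. Afterwards, for each round, it silences $r$ servers and replaces the responses of at most $b$ of the servers observed in that round.

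We write $\hat A_j$ for the received responses. The error is $\eta_j=\hat A_j-A_j$, taken to be zero at silent servers.

The adversary is *static* if it uses the same sets of servers in all rounds. It is *mobile* if the sets may change, as in [1]. Theorem 1 holds for both: we prove achievability against mobile adversaries and the converse against static ones.

The failure probability $\delta$ is the probability that the user does not output $f^i$, maximized over $i$ and the adversary. A rate is *achievable* if $t$-private schemes of at least that rate exist with arbitrarily small $\delta$, where $L$, $S$ and $q$ may vary. We write $C_M$ for the capacity against static adversaries.

### C. Reed–Solomon Storage

Our schemes use distinct points $\alpha_1,\dots,\alpha_n\in\mathbb F$. A file is identified with a polynomial $f^m(z)$ of degree $<k$ with coefficients in $\mathbb F^L$, and $y_j^m=f^m(\alpha_j)$. A nonzero such polynomial vanishes at no more than $k-1$ servers. Those vanishing at $w$ given servers form a space of dimension $(k-w)L$.

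Put $\kappa=k+t-1$. For a set $H$ of servers, let $RS_\kappa(H)$ be the code of evaluations on $H$ of scalar polynomials of degree $<\kappa$. Note that $\rho=N-b-\kappa$.

## III. A PIR Scheme for Byzantine Servers with a Limited View

### A. A Simple Example

Take $n=9$, $k=4$ and $t=b=r=1$, for which [1] has rate $1/4$. Let $L=2$ and $S=3$. In each round, and for each unwanted file, all servers receive the same random vector of $\mathbb F^2$. For $f^i$, each server receives its own random vector $p_j^{(s)}$. The response of server $j$ is
$$\langle p_j^{(s)},f^i(\alpha_j)\rangle+g^{(s)}(\alpha_j),\qquad \deg g^{(s)}<4 .$$

The user guesses the byzantine server and discards it. Seven responses remain per round, and eliminating $g^{(s)}$ leaves three equations. In total there are nine equations for the eight symbols of $f^i$.

The spare equation tests the guess. The adversary is unlikely to pass this test with a wrong file, since it does not know the $p_j^{(s)}$ of the unobserved servers. For $e\le5$, Theorem 2 below gives failure probability $O(1/q)$ at rate $1/3$. Longer files bring the rate to $3/8$.

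### B. The General Scheme

Assume $C>0$. Then $\rho\ge1$, and $\rho>b$ if $w<k$.

*Queries.* For each round $s$ and each $m\ne i$, choose a uniform polynomial $d^{m,(s)}(z)$ of degree $<t$ with coefficients in $\mathbb F^L$. Also choose uniform vectors $p_1^{(s)},\dots,p_n^{(s)}\in\mathbb F^L$. All choices are independent. Server $j$ receives $d^{m,(s)}(\alpha_j)$ for each file $m\ne i$, and $p_j^{(s)}$ for file $i$. Any $t$ servers see independent uniform vectors, so the scheme is $t$-private.

The unwanted files are handled as in [1], [5]. The change is that the desired file is queried at random rather than with fixed monomials.

*Responses.* Server $j$ returns the inner product of its query with $y_j$:
$$A_j^{(s)}=\langle p_j^{(s)},f^i(\alpha_j)\rangle+g^{(s)}(\alpha_j),\qquad g^{(s)}=\sum_{m\ne i}\langle d^{m,(s)},f^m\rangle,\quad \deg g^{(s)}<\kappa .$$

*Decoding.* Call $f\in\mathbb F^{L\times k}$ *consistent* if, for every $s$, there is a set $H_s$ of $N-b$ servers responding in round $s$ such that
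$$\big(\hat A_j^{(s)}-\langle p_j^{(s)},f(\alpha_j)\rangle\big)_{j\in H_s}\in RS_\kappa(H_s).$$
Against a static adversary we also require $H_1=\dots=H_S$. The user outputs the consistent file if it is unique, and declares failure otherwise. Since $f^i$ is always consistent, a wrong file is never output, whatever the adversary has seen.

**Theorem 2.** *For every fixed choice of the files, the failure probability is at most*
$$\Gamma\,\big(q^{-S}+q^{kL-\rho S}+q^{(k-w)L-(\rho-b)S}\big),\tag{2}$$
*where the last term is omitted if $w=k$. Here $\Gamma=4^n$ for static adversaries and $\Gamma=4^{nS}$ for mobile ones.*

*Proof.* We first note that, for a fixed file $\Delta\neq0$ and a fixed set $H$ with $|H|\ge\kappa$,
$$\Pr\Big[\big(\langle p_j^{(s)},\Delta(\alpha_j)\rangle\big)_{j\in H}\in RS_\kappa(H)\Big]=q^{-(|H|-\kappa)}.\tag{3}$$
Indeed, choose $\kappa$ servers of $H$ that include all zeros of $\Delta$ in $H$. Their entries determine the codeword, and the other entries are independent and uniform.

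Suppose now that some $f\ne f^i$ is consistent, and put $\Delta=f^i-f$. Then
$$\big(\langle p_j^{(s)},\Delta(\alpha_j)\rangle+\eta_j^{(s)}\big)_{j\in H_s}\in RS_\kappa(H_s)\qquad\text{for all } s.\tag{4}$$

*Case 1: $\Delta$ vanishes at $w$ or more servers.* This forces $w<k$. Each $H_s$ contains a set $H_s'$ of $N-2b$ servers with no error in round $s$. On these sets, (4) does not involve the adversary.

There are at most $2^nq^{(k-w)L}$ choices of $\Delta$. There are at most $2^{nS}$ choices of the $H'_s$, or $2^n$ in the static case. By (3), each choice satisfies the restricted conditions with probability $q^{-(\rho-b)S}$. This gives the last term of (2).

*Case 2: $\Delta$ vanishes at fewer than $w$ servers.* Then $w\ge1$, and $H_s$ contains at least $N-b-e\ge w$ servers unobserved in round $s$. One of them, say $j_s$, has $\Delta(\alpha_{j_s})\ne0$. In the static case we take $j_s$ independent of $s$. There are at most $\Gamma$ patterns $(H_s,j_s)_s$, and we fix one.

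Let $P^*=(p_{j_s}^{(s)})_s$. Let $\eta^*$ be the errors that the adversary would produce if $P^*$ were replaced by zero, with all other randomness unchanged. Then $\eta^*$ is independent of $P^*$. Moreover, $\eta^*=\eta$ whenever no pair $(j_s,s)$ is observed. It therefore suffices to bound the probability that (4) holds with $\eta^*$ for some $\Delta$ that is nonzero at every $j_s$.

Condition on all randomness except $P^*$, and restrict (4) to the sets $H_s\setminus\{j_s\}$. This is an affine system for $\Delta$. It has at most $|\mathcal K|$ solutions, where $\mathcal K$ is the solution space of the homogeneous system. Each restricted set has $\kappa+\rho-1$ elements, so (3) gives
$$\mathbb E|\mathcal K|\le1+q^{kL-(\rho-1)S}.$$
For each solution, (4) prescribes the $S$ values $\langle p_{j_s}^{(s)},\Delta(\alpha_{j_s})\rangle$. These are independent and uniform when $\Delta$ is nonzero at every $j_s$. Hence the pattern contributes at most $q^{-S}\,\mathbb E|\mathcal K|\le q^{-S}+q^{kL-\rho S}$. ∎

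If $Lk/(SN)<C$, every exponent in (2) is negative. Against a static adversary, scaling $L$ and $S$ together makes (2) exponentially small over any fixed field. Against a mobile adversary, we fix $L$ and $S$ and let $q\to\infty$. This proves the achievability part of Theorem 1. Neither the download nor the bound (2) depends on $M$.

### C. Decoding in Polynomial Time

In the static case, the decoder above solves $\binom Nb$ linear systems. When $w=k$, the byzantine servers can instead be located directly. We randomize their errors, an idea also used in [15], and apply the syndrome test of Metzner and Kapturowski [16].

**Proposition 3.** *Let $\rho\ge1$, $b\ge1$, $N\ge k+b+e$ and $c\ge b$. For arbitrarily large $S$, there is a $t$-private scheme of rate $\frac{\rho}{N}\cdot\frac{S}{S+c}$ that runs in polynomial time and fails with probability at most $b\,q^{b-1-c}$ against a static adversary.*

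*Proof.* Start from the scheme of [1, Sec. III-B] for no byzantine and $r+b$ unresponsive servers. It is linear and $t$-private, has $kL=\rho S$, and recovers $f^i$ by interpolation from any $N-b$ correct responses. Repetition makes $S$ as large as we wish. Write $A_j=Q_jy_j$ with $Q_j\in\mathbb F^{S\times LM}$.

Choose independent uniform matrices $\Lambda_j\in\mathbb F^{c\times S}$ and a uniform $c\times LM$ matrix polynomial $D(z)$ of degree $<e$. Add $c$ rounds with queries
$$Q_j'=\Lambda_jQ_j+D(\alpha_j).$$
Privacy is preserved, because $Q'_T$ is computed from $Q_T$ and independent randomness. Any $e$ values of $D$ are independent and uniform, so the adversary's view is independent of the $\Lambda_j$.

Let $\hat A_j'$ be the extra responses and $\eta_j'$ their errors. The user computes
$$v_j=\hat A_j'-\Lambda_j\hat A_j=G(\alpha_j)+x_j,\qquad x_j=\eta_j'-\Lambda_j\eta_j,$$
where $G$ is a vector polynomial of degree $<k+e-1$. We have $x_j=0$ outside the byzantine set $B$.

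Let $h_j$ be the columns of a parity-check matrix of $RS_{k+e-1}$ on the responsive servers. Its redundancy is $N-k-e+1\ge b+1$, so any $b+1$ columns are independent. Form
$$\Sigma=\sum_jh_jv_j^{\top}=\sum_{j\in B}h_jx_j^{\top},$$
and discard every server $j$ for which $h_j$ lies in the column space of $\Sigma$. No server outside $B$ is discarded.

If $\eta_j\ne0$, then $x_j$ is uniform given the adversary's view and the other $\Lambda_{j'}$. Except with probability $q^{b-1-c}$, it lies outside the span of the other $x_{j'}$. In that case $\Sigma u=h_j$ for some $u$, and $j$ is discarded. A union bound over $B$ completes the proof. ∎

## IV. The Converse

In this section the storage code is any linear MDS code, and the scheme is arbitrary.

### A. Two Attacks

The second attack below is a symmetrization argument of the kind used for network adversaries [13], [14]. Coded storage strengthens it: the adversary can agree with $w$ servers that it cannot see, by leaving their contents unchanged.

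For $\delta\le1/4$, put $\varphi=h(2\delta)+2\delta$, where $h$ is the binary entropy function.

**Lemma 4.** *If $N<k+2b$, then $\delta\ge1/4$. If $N\ge k+2b$ and $\delta\le1/4$, then for every requested index $i$,*
$$H(f^i\mid y_W,A_O,\Omega)\le\varphi kL\tag{5}$$
*for all disjoint sets $W,O$ of either of the following types:*

1. *$W=\emptyset$ and $|O|=N-b$;*
2. *$|W|=w$ and $|O|=N-2b-w$, provided that $w<k$.*

*Proof.* For type 1, the adversary silences $r$ servers outside $O$ and sends zeros from the other $b$. Fano's inequality gives (5).

For type 2, split the remaining servers into sets $B_1,B_2$ of size $b$ and a silent set of size $r$. Given the database $f=(f^1,\dots,f^M)$, draw $\tilde f$ uniformly among the databases that give the same $y_W$ and the same $A_O$. This requires only $f$, $Q_O$ and $Z_O$. The databases $f$ and $\tilde f$ are independent and identically distributed given $(y_W,A_O,\Omega)$.

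For $\ell=1,2$, let adversary $\ell$ observe $O\cup B_\ell$ and make $B_\ell$ respond as if the database were $\tilde f$. This is allowed, since $|O\cup B_\ell|=N-b-w\le e$.

Adversary 1, with true database $f$ and sample $\tilde f$, produces the same responses as adversary 2, with true database $\tilde f$ and sample $f$. The two situations have the same probability. So the user's output differs from $f^i$ with probability at most $\delta$, and likewise from $\tilde f^i$. Hence $\Pr[f^i\ne\tilde f^i]\le2\delta$. By conditional independence and Fano's inequality,
$$H(f^i\mid y_W,A_O,\Omega)\le H(f^i\mid\tilde f^i)\le\varphi kL .$$

If $N<k+2b$, run the same attack with $O=\emptyset$, $|W|\le k-1$ and $|B_\ell|\le b$. Then $2\delta\ge\Pr[f^i\ne\tilde f^i]\ge1-q^{-L}\ge1/2$. ∎

### B. An Entropy Bound

The induction over files in the next lemma follows [3], [4]. For $W=\emptyset$, its second bound is the converse of those papers.

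**Lemma 5.** *Let $W,O$ be disjoint, with $k'=k-|W|\ge1$ and $\nu=|O|\ge k'$. Suppose that a $t$-private scheme satisfies (5) for every $i$, and put $F=k'L-\varphi kL$. Then*
$$F\le S\Big((\nu-k'-t+1)^++\frac{k't}{M}\Big).\tag{6}$$
*If $k'=1$ or $t=1$, then also*
$$\nu S\ge F\sum_{m=0}^{M-1}\gamma^m,\qquad \gamma=\min\Big\{1,\frac{k'+t-1}{\nu}\Big\}.\tag{7}$$

*Proof.* Decreasing $t$ if necessary, we may assume that $\kappa':=k'+t-1\le\nu$. For disjoint $U,T\subseteq O$ with $|U|=k'-1$ and $|T|=t$, define
$$u_m(U,T)=H(A_T\mid y_{W\cup U},f^1,\dots,f^m,\Omega).$$
The files are independent of $\Omega$, and $A_T$ depends on $\Omega$ only through $(Q_T,Z_T)$. By privacy, $u_m(U,T)$ is therefore the same for every requested index. Let $u_m$ be its average over $(U,T)$. Then $u_0\le tS$ and $u_M=0$.

Let the user request file $m$, and put $X=(y_W,f^1,\dots,f^{m-1},\Omega)$. Take $K\subseteq J\subseteq O$ with $|K|=k'$ and $|J|=\kappa'$. Given $X$, the shares $y_j^m$ with $j\in K$ determine $f^m$. Each $y_j^m$ is independent of $(y_{K\setminus j},X)$, and conditioning on further variables independent of $y_j^m$ can only increase its mutual information with $A_J$. The chain rule thus gives
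$$I(f^m;A_J\mid X)\le\sum_{j\in K}I(y_j^m;A_J\mid y_{K\setminus j},X).$$

In the $j$th term, put $U=K\setminus j$ and $T=J\setminus U$. The responses $A_U$ are determined by the conditioning, and $y_j^m$ completes $y^m_{W\cup U}$ to $f^m$. So this term equals $u_{m-1}(U,T)-u_m(U,T)$.

By (5), $F\le I(f^m;A_O\mid X)$. Splitting $A_O$ into $A_J$ and $A_{O\setminus J}$ and averaging over $(K,J)$, we obtain
$$F\le k'(u_{m-1}-u_m)+\mathbb E_J\,H(A_{O\setminus J}\mid A_J,X).\tag{8}$$
The last term is at most $(\nu-\kappa')S$. Summing over $m=1,\dots,M$ gives (6).

For (7), we claim that the last term of (8) is at most $(\nu-\kappa')u_{m-1}/t$.

- If $t=1$, then $y_j$ and $y_U$ are independent given $X$ for $j\in O\setminus U$. Hence $H(A_j\mid X)=u_{m-1}(U,\{j\})$, and the claim follows by subadditivity.
- If $k'=1$, then $\mathbb E_JH(A_J\mid X)=u_{m-1}$. Han's inequality gives $H(A_O\mid X)\le\frac\nu t u_{m-1}$, which proves the claim.

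In both cases $\kappa'=k't$, so (8) becomes $\frac\nu tu_{m-1}\ge F+\gamma\,\frac\nu tu_m$. Iterating from $u_M=0$ gives (7). ∎

*Proof of the converse in Theorem 1.* The case $N<k+2b$ is in Lemma 4. Otherwise, apply (6) to the two types in Lemma 4. The quantity $\nu-k'-t+1$ equals $\rho$ for type 1 and $\rho-b$ for type 2. Multiplying by $k/k'$, we get
$$(1-k\varphi)\frac{Lk}{SN}\le C+\frac{kt}{NM}.$$
Finally, $\varphi\to0$ as $\delta\to0$. ∎

## V. Finitely Many Files, Comparisons, and a Symmetric Variant

### A. Finitely Many Files

Here the adversary is static and $N\ge k+2b$. Let $(k',\nu)$ range over the pair $(k,N-b)$ and, if $w<k$, the pair $(k-w,N-2b-w)$. Define
$$a=\max\frac{k'}{\nu},\qquad\beta=\min\Big\{1,\ \max\frac{k'+t-1}{\nu}\Big\}.$$

**Theorem 6.** *For every $M$,*
$$C_M\ \ge\ \frac{k}{Na\,(1+\beta+\dots+\beta^{M-1})}.$$
*Equality holds if $t=1$, or if both maxima are attained at a pair with $k'=1$. In particular, it holds if $k=1$.*

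The equality statements follow from the lower bound, Lemma 4 and (7). For the lower bound we use the layered queries of [3], and we prune a list of candidates by hashing, as in [12], [13]. We need one more lemma.

**Lemma 7.** *Let $W,O$ be disjoint, with $1\le\lambda-|W|\le|O|$, and fix $\sigma>(\lambda-|W|)/|O|$. Let $P_j$, $j\in O$, be independent random matrices with $c$ columns, such that $\Pr[P_jx=0]\le q^{-\sigma c}$ for all $x\neq0$. With probability tending to $1$ as $c\to\infty$, no nonzero polynomial $\Delta$ of degree $<\lambda$ with coefficients in $\mathbb F^c$ both vanishes on $W$ and satisfies $P_j\Delta(\alpha_j)=0$ for all $j\in O$.*

*Proof.* Put $\ell=\lambda-|W|$. The polynomials with exactly $v<\ell$ zeros in $O$ contribute probability at most $2^nq^{c(\ell-v)-\sigma c(|O|-v)}$. This tends to zero, because $\frac{\ell-v}{|O|-v}\le\frac{\ell}{|O|}<\sigma$. ∎

*Proof of the lower bound in Theorem 6.* Choose a rational $a'>a$. Choose a rational $\beta'\in(\beta,1)$ if $\beta<1$, and put $\beta'=1$ otherwise. Let $L\to\infty$ through values that make all sizes below integers.

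*Queries.* For each nonempty $I\subseteq\{1,\dots,M\}$, every server receives a block of
$$s_I=a'L\,\beta'^{\,M-|I|}(1-\beta')^{|I|-1}$$
linear queries involving only the files in $I$, where $0^0=1$. The total number is $a'L\sum_{m<M}\beta'^{\,m}$. The blocks containing $i$ have $a'L$ rows altogether. In these rows, the coefficients of file $i$ at server $j$ form a uniform matrix $P_j$.

For nonempty $I\not\ni i$, stack block $I$ on top of block $I\cup\{i\}$. The stack has $c_I=s_I/\beta'$ rows. For $m\in I$, the coefficients of file $m$ in the stack are $G_{I,j}D_I^m(\alpha_j)$. Here $D_I^m$ is a uniform $c_I\times L$ matrix polynomial of degree $<t$, and $G_{I,j}$ is a uniform invertible matrix. The unwanted files thus contribute $G_{I,j}\,g_I(\alpha_j)$, where $g_I=\sum_{m\in I}D_I^mf^m$ has degree $<\kappa$.

Finally, server $j$ receives a uniform key $K_j\in\mathbb F^{\tau\times L}$ and returns the *tags* $K_jy_j^m$ for all $m$. We take $\tau\to\infty$ with $\tau=o(L)$, so the tags do not affect the limiting rate.

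All random choices are independent. Any $t$ servers see independent uniform entries in a pattern that does not depend on $i$. Hence the scheme is $t$-private.

*An injectivity property.* Apart from the tags, the responses are linear in $(f^i,(g_I)_I)$. With probability $1-o(1)$, the following holds for all $W,O$ of the two types in Lemma 4:

$(\ast)$ If $(\Delta,(g_I)_I)$ gives zero responses on $W\cup O$, and $\Delta$ vanishes on $W$, then $\Delta=0$.

To see this, first let $\beta'<1$. For $j\in W$, the full stack gives $G_{I,j}\,g_I(\alpha_j)=0$, so $g_I$ vanishes on $W$. For $j\in O$, block $I$ shows that the first $\beta'c_I$ rows of $G_{I,j}$ annihilate $g_I(\alpha_j)$. These rows annihilate a fixed nonzero vector with probability at most $q^{-\beta'c_I}$. Lemma 7 with $\lambda=\kappa$ therefore gives $g_I=0$. If instead $\beta'=1$, the rows containing file $i$ involve no other file.

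In either case, $P_j\Delta(\alpha_j)=0$ on $O$. Lemma 7 with $\lambda=k$ and $\sigma=a'$ now gives $\Delta=0$.

*Decoding.* For every set $H$ of $N-b$ responsive servers, the user solves the linear system given by the responses on $H$, without the tags. By $(\ast)$ for type 1, this yields at most one file $f_H$. The user keeps $f_H$ if it matches the tags of file $i$ on $H$. An honest set $H$ yields $f^i$, which is kept.

Suppose that $f_H\ne f^i$. We claim that the two files differ at some unobserved server of $H$. Otherwise $f_H-f^i$ vanishes on a set $W\subseteq H$ of $w$ unobserved servers. This is impossible if $w=k$. If $w<k$, then $H$ contains $N-2b-w$ further honest servers, and $(\ast)$ for type 2 is contradicted.

The keys of unobserved servers remain uniform given the adversary's view and the other queries, and $f_H$ does not depend on them. So $f_H$ is kept with probability at most $q^{-\tau}$. The failure probability is at most $2^nq^{-\tau}+o(1)$. Letting $a'\to a$ and $\beta'\to\beta$ finishes the proof. ∎

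For $w=k$, byzantine servers are equivalent to erasures for all $k$, $t$ and $M$, even where the capacity itself is unknown.

**Corollary 8.** *Let $N\ge k+b+e$. Let $C_M^{\mathrm{er}}$ be the capacity with $r+b$ unresponsive servers and no observed or byzantine ones. Then $C_M=\frac{N-b}{N}\,C_M^{\mathrm{er}}$.*

*Proof.* A scheme for our problem tolerates $b$ further erasures, since the user can fill them with zeros. This gives the upper bound.

Conversely, take a scheme for erasures and add the tags above. Run its decoder on every set $H$ of $N-b$ responsive servers, and keep the outputs that match the tags on $H$. Each $H$ contains $k$ unobserved servers, so a wrong output differs from $f^i$ at one of them. It is therefore kept with probability at most $q^{-\tau}$.

Repeating the base scheme a fixed large number of times makes the $M\tau$ tag symbols negligible. Its failure probability can then be chosen small enough for a union bound over all repetitions and all honest sets. ∎

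### B. Comparison with Other Work

The first three rows below use the parameters of the numerical examples in [1]. The last row lies outside the range of that scheme.

| $(n,k,t,b,r)$ | Rate in [1] | Asymptotic capacity $C$ |
|---|---|---|
| $(9,4,1,1,1)$ | $1/4$ | $3/8$ for $e\le5$; $1/3$ for $e=6$; $1/4$ for $e\ge7$ |
| $(14,4,2,1,1)$ | $6/13$ | $7/13$ for $e\le11$; $6/13$ for $e\ge12$ |
| $(12,2,3,2,0)$ | $1/3$ | $1/2$ for $e\le9$; $1/3$ for $e\ge10$ |
| $(12,2,4,4,0)$ | none | $1/4$ for $e\le6$; $0$ for $e\ge7$ |

For finite $M$ and $N-2b\ge kt$, the zero-error rate of [8] is
$$\frac{N-2b}{N}\Big(\sum_{m<M}\big(\tfrac{\kappa}{N-2b}\big)^m\Big)^{-1}.$$
Theorem 6 matches this rate at $w=0$. It is strictly larger when $w\ge1$, $b\ge1$ and $N-2b>k$.

For $k=1$, $e<N-b$ and $N\ge\max\{t+b,\,2b+1\}$, Theorem 6 gives
$$C_M=\frac{N-b}{N}\Big(\sum_{m<M}\big(\tfrac{t}{N-b}\big)^m\Big)^{-1}.$$
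This answers the question of [12] in our adversary model. For $t=1$ and $r=0$, it equals the interactive capacity of [11], now reached without interaction.

### C. A Symmetric Variant

The masking of [1] applies to the scheme of Section III-B. In round $s$, server $j$ adds $\pi^{(s)}(\alpha_j)$ to its response, where $\pi^{(s)}$ is a fresh shared uniform polynomial of degree $<\kappa$. Then $g^{(s)}+\pi^{(s)}$ is uniform and independent of the files and queries. So the correct responses reveal nothing about the unwanted files.

The proof of Theorem 2 uses only that $\deg g^{(s)}<\kappa$, so it remains valid even if the adversary knows $\pi^{(s)}$. Every rate below $C$ is therefore achievable symmetrically for every $M$. By Theorem 1, $C$ is also the asymptotic symmetric capacity.

### D. Open Problems

We have not determined $C_M$ for general $k,t\ge2$ and finite $M$. That problem is open even for $b=r=0$ [8], [17]. Our polynomial-time decoder covers only static adversaries with $w=k$. Against mobile adversaries we approach $C$ over large fields, and we do not know the best rate over a fixed small field.

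## VI. Conclusion

Under vanishing error, the asymptotic capacity of PIR from Reed–Solomon storage with colluding, byzantine and unresponsive servers is given by (1). A byzantine server costs one response when enough queries remain unseen, and two when at most $b$ responsive servers are unobserved. Formula (1) describes the whole transition between these cases. A single scheme attains it throughout, never outputs a wrong file, and has a symmetric version of the same rate.
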